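# Dense Point Sets Can Have Large Delaunay Triangulations in Dimension Four and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *spread* $\Delta$ of a finite set in $\mathbb R^d$ is the ratio of its largest to its smallest pairwise distance. A set of $n$ points is *dense* if $\Delta=O(n^{1/d})$. Erickson proved that Delaunay triangulations in $\mathbb R^3$ have complexity $O(\Delta^3)$. He conjectured the bound $O(\Delta^d)$ in every dimension, which would give linear complexity for all dense sets.

We disprove this conjecture for every $d\ge4$, by constructing dense sets of complexity $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$. In $\mathbb R^4$ we determine the worst case, which is $\Theta(\min\{n^2,n\Delta^2,\Delta^5\})$. Our sets have $O(\log\Delta)$-bit coordinates, and for such inputs we prove that the worst-case exponent of $\Delta$ is $d^2/4+O(d)$.

**Keywords:** Delaunay triangulation, Voronoi diagram, spread, inversion, border points

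## 1 Introduction

Let $P\subset\mathbb R^d$ be a set of $n>d$ points, with $d$ constant. We assume *general position*: no $d+1$ points lie on a hyperplane, and no $d+2$ lie on a sphere. A nonempty set $\sigma\subseteq P$ is a *Delaunay face* if some closed ball has $\sigma$ on its boundary and contains no other point of $P$. These faces form the *Delaunay triangulation* of $P$, and their number is its *complexity*. They correspond one-to-one to the faces of the Voronoi diagram, which records the answer to every nearest-neighbor query.

The complexity can be as large as $\Theta(n^{\lceil d/2\rceil})$. However, the usual examples place their points along a few curves, so their spread is $\Omega(n)$. At the other extreme, the complexity is linear for well-spaced points [11], and linear in expectation for random points in a ball [3]. It is natural to ask whether small spread alone keeps the triangulation small. Erickson [6] proved that it does in $\mathbb R^3$, and proposed the following generalization.

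**Conjecture** (Erickson [6]). *The Delaunay triangulation of any set in $\mathbb R^d$ with spread $\Delta$ has complexity $O(\Delta^d)$.*

In this paper, we show that the conjecture fails in every dimension $d\ge4$, and that the true exponent is quadratic in $d$. The table lists our exponents of $\Delta$.

| Dimension | 4 | 5 | 6 | 7 | 8 | $d$ |
|---|---|---|---|---|---|---|
| Lower bound | 5 | 7 | 10 | 13 | 17 | $\lfloor d^2/4\rfloor+1$ |
| Upper bound | 5 | 8 | 11 | 15 | 19 | $\lfloor (d+1)^2/4\rfloor-1$ |

The upper bound for $d=4$ holds for arbitrary real coordinates. For $d\ge5$ it is proved for integer coordinates of absolute value at most $U$, and carries an extra factor $U^\varepsilon$, for any fixed $\varepsilon>0$. Thus, dense sets with $O(\log n)$-bit coordinates have worst-case complexity $n^{d/4+O(1)}$, roughly the square root of the unrestricted worst case.

### 1.1 Previous Work

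Erickson [5] constructed sets in $\mathbb R^3$ of complexity $\Omega(\Delta^3)$ by placing points on a helix, and later proved the matching upper bound [6]. That proof counts the edges between two well-separated clusters, and uses conformal maps to control very large empty balls. We use the same reduction to two clusters, which he credits to Ramos. His closing remarks suggest bounds on the number of edges in $\mathbb R^d$ without proof, and we do not use them. On the algorithmic side, Miller and Sheehy [10] compute a Delaunay triangulation of complexity $f$ in $O(f\log n\log\Delta)$ time.

A related point of view appears in nearest-neighbor classification. There the points are colored, and a *border point* is one whose Voronoi cell shares a wall with a cell of another color. Eppstein [4] finds border points by deleting a color class, inverting the other points, and computing extreme points. Flores-Velazco [7] showed that this search may start from an arbitrary seed. His proofs follow an empty ball as it shrinks towards a point, or as it moves through the space left by a deleted class. We use similar operations for counting. The link between inversion and convex hulls goes back to Brown [2].

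Three other ideas have precedents. Squares of polynomials are the standard certificates for neighborly polytopes, and Leroux and Rademacher [9] obtain such polytopes from generic points of manifolds by leaving some coordinates free. The covering in Lemma 8 is a form of the Macbeath-region coverings used in [1, 12]. Finally, the case $D=2k-1$ of that lemma is a weak version of an inequality of Kalai [8] for subcomplexes of polytopes.

## 2 Our Approach

Suppose that one vertex of a Delaunay face can be exchanged for many other points. Once we delete that vertex, the rest of the face lies on a large family of empty balls. We measure how much room this family has to move, and show that it costs the remaining vertices two dimensions of freedom. Our construction pays the same price. In both directions, the exponent is therefore roughly $d+(d-2)+(d-4)+\cdots$.

The proof has the following steps.

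- Inversion around a seed turns Delaunay faces into faces of a polytope (Lemma 1).
- We construct many edges in low dimension. We then repeatedly add two dimensions and one vertex to every face (Lemmas 2 to 4).
- We bound the number of Delaunay edges by counting the walls between two color classes (Lemmas 5 and 6).
- We bound the number of faces with $k$ vertices in terms of the number with $k-1$ vertices (Lemmas 7 and 8).

These steps are combined in Theorems 9 to 11. Throughout, $d\ge4$, and $f_k$ is the number of Delaunay faces with $k$ vertices. Hidden constants may depend on the dimension and on $\varepsilon$. A set is *$\delta$-separated* if its pairwise distances are at least $\delta$.

Identify $\mathbb R^d$ with the hyperplane $\{0\}\times\mathbb R^d$, and take the *seed* $s=(1,0,\dots,0)\in\mathbb R^{d+1}$. Inversion with center $s$ and radius $\sqrt2$ maps $\mathbb R^d$ into the unit sphere $\mathbb S^d$. It satisfies
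$$\varphi(p)=\frac{(|p|^2-1,\ 2p)}{|p|^2+1},\qquad |\varphi(p)-\varphi(q)|=\frac{2|p-q|}{\sqrt{(1+|p|^2)(1+|q|^2)}}.\tag{1}$$

**Lemma 1.** *A nonempty set $\sigma\subseteq P$ is a Delaunay face if and only if some affine function is zero on $\varphi(\sigma)$ and positive on $\varphi(P\setminus\sigma)\cup\{s\}$. Moreover, the complexity of the triangulation is $O(f_1+\dots+f_{\lceil d/2\rceil})$.*

*Proof.* The map $g\mapsto(1+|p|^2)\,g(\varphi(p))$ is a bijection from the affine functions on $\mathbb R^{d+1}$ to the functions $\gamma|p|^2+\ell(p)$ with $\ell$ affine. Under this map $\gamma=g(s)$, which proves the first claim.

By general position, the convex hull of $\varphi(P)\cup\{s\}$ is a simplicial $(d+1)$-polytope. Its nonempty proper faces that avoid $s$ correspond to the Delaunay faces. The Dehn–Sommerville equations [13] express all its face numbers as fixed linear combinations of the numbers of faces with at most $\lceil d/2\rceil$ vertices. Removing $s$ from such a face leaves a Delaunay face or the empty set. ∎

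We begin with the construction. Let $\delta>0$ be sufficiently small, with $1/\delta$ an even integer. A parameter is *tiny* if it equals $\delta^C$ for a sufficiently large integer constant $C$, chosen after all earlier parameters.

A *design* of dimension $j$ and rank $k$ consists of a $(\delta/2)$-separated set $Q\subset\mathbb R^j$ of points of norm $O(1)$, heights $h:Q\to\mathbb R$, and a family $\mathcal F$ of $k$-subsets of $Q$, called its faces. For some $\Lambda=\delta^{-O(1)}$, we require $|h|\le\Lambda$ and the following for each $\sigma\in\mathcal F$.

1. The simplex spanned by $\sigma$ has $(k-1)$-dimensional volume at least $1/\Lambda$.
2. Some function $F_\sigma(x)=h(x)+\gamma|x|^2+\ell(x)$ is zero on $\sigma$ and at least $1/\Lambda$ on $Q\setminus\sigma$. Here $0<\gamma\le\Lambda$, and $\ell$ is affine with coefficients bounded by $\Lambda$.

By the first condition, every altitude of $\sigma$ is $\Omega(1/\Lambda)$. So if a function has absolute value at most $\nu$ on $\sigma$, we can make it vanish there by subtracting an affine function with coefficients $O(\Lambda\nu)$. We call this *repairing* the function.

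**Lemma 2.** *Let $j\in\{1,2\}$, $1\le N\le(2\delta)^{-j}$ and $1\le m\le1/\delta$. There is a design of dimension $j+1$ and rank $2$ with $2mN$ points and $mN^2$ faces.*

*Proof.* We first find $N$ red and $N$ blue points in $[0,4]^j$, together $\delta$-separated, and polynomials $u,v$ with the following property. For each red $a$ and blue $b$, some polynomial
$$W=v+\beta u+\gamma|x|^2+\ell$$
is zero at $a,b$ and at least $\delta^{O(1)}$ at the other points. Here $\gamma\ge1$, $\ell$ is affine, and all coefficients are $O(1)$.

For $j=1$, take the red points in $[1,2]$ and the blue points in $[3,4]$. Let $u=x^3$, $v=x^4$ and $W=(x-a)^2(x-b)^2$.

For $j=2$, take the red points in $[0,1]^2$ and the blue points in $[0,1]\times[3,4]$. Give each point its own square of side $\delta$, with the squares at distance at least $\delta$ from each other. Choose the points one at a time from $\delta^6\mathbb Z^2$, with no three collinear. This is possible because each square contains a grid with $\delta^{-5}$ points per side, and there are at most $\delta^{-4}$ lines to avoid.

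The line $ab$ has an equation $x_1=tx_2+r$ with $|t|\le1/2$, and every other point is at distance $\Omega(\delta^{12})$ from it. Let $u=x_1x_2$, $v=x_1^2-x_2^2$ and
$$W=\frac{2(x_1-tx_2-r)^2}{1-t^2}=v-\frac{4t}{1-t^2}\,u+\frac{1+t^2}{1-t^2}\,|x|^2+\ell .$$

Now let $\eta$ be tiny and $\theta=\eta^{3/2}$. For each $c\in\{\delta,2\delta,\dots,m\delta\}$, form a *layer* of points $(x,z)$, where $x$ is red or blue and $z=c+\eta u(x)$. Give $(x,z)$ the height $z^2+\theta v(x)$. The faces are the red–blue pairs within a layer. For such a pair in layer $c$, put
$$F=(1+\theta\gamma)(z-c)^2+\theta\left(v(x)+\beta\,\frac{z-c}{\eta}+\gamma|x|^2+\ell(x)\right).$$
This is the height, plus $\theta\gamma(|x|^2+z^2)$, plus an affine function. On layer $c$ it equals $\theta W(x)+O(\eta^2)$. On the other layers it is at least $\delta^2/4-O(\eta^{1/2})$. Repairing it changes its values by $O(\eta^2/\delta)$, which is negligible compared with $\theta\delta^{O(1)}$. ∎

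The next step places a copy of a design at the hub of a small wheel in two new dimensions. Each point on the rim forms a face with every face at the hub, wherever that point lies in the old dimensions. We use this freedom to keep the rim points far apart.

**Lemma 3.** *Let $(Q,h,\mathcal F)$ be a design of dimension $j$ and rank $k$, and let $1\le N\le\delta^{-j}$ and $1\le m\le\delta^{-2}$. There is a design of dimension $j+2$ and rank $k+1$ with $m(|Q|+N)$ points and $mN|\mathcal F|$ faces.*

*Proof.* Choose $\delta$-separated points $a_1,\dots,a_N\in\mathbb R^j$, of norm $O(1)$ and at distance at least $1$ from $Q$. Set $h(a_i)=0$, so that each $F_\sigma$ is defined at $a_i$ and is $O(\Lambda)$ there. Choose a $\delta$-separated set of $m$ *hubs* in $[0,1]^2$, and equally spaced unit vectors $v_1,\dots,v_N\in\mathbb R^2$. Let $\eta=\delta^2$, and let $\theta$ be tiny.

For each hub $c$, take the points $(q,c)$ for $q\in Q$, and the *rim points* $(a_i,c+\eta v_i)$. The resulting set is $(\delta/2)$-separated. Give the point $(x,y)$ the height $|y|^2+\theta h(x)$.

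For each hub $c$, face $\sigma\in\mathcal F$ and index $t$, the new face consists of $\sigma\times\{c\}$ and $(a_t,c+\eta v_t)$. Its volume is at least $\eta/(k\Lambda)$. With $\gamma$ taken from $F_\sigma$, put
$$F(x,y)=(1+\theta\gamma)|y-c|^2+\theta F_\sigma(x)-\kappa\langle v_t,y-c\rangle,$$
where $\kappa\eta=(1+\theta\gamma)\eta^2+\theta F_\sigma(a_t)$. Then $\eta/2\le\kappa\le2\eta$. The function $F$ is the height, plus $\theta\gamma(|x|^2+|y|^2)$, plus an affine function. We check its values.

- At $(q,c)$ it equals $\theta F_\sigma(q)$.
- At the $i$th rim point of $c$ it equals $\kappa\eta(1-\langle v_t,v_i\rangle)+\theta(F_\sigma(a_i)-F_\sigma(a_t))$. This is zero for $i=t$, and $\Omega(\eta^2/N^2)$ otherwise.
- At the points of other hubs $|y-c|\ge\delta/2$, so $F\ge\delta^2/8-O(\theta\Lambda)$.

Thus $F$ is zero on the new face and at least $\delta^{O(1)}$ at every other point. ∎

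**Lemma 4.** *Let $(Q,h,\mathcal F)$ be a design of dimension $d-1$, and let $0\le n'\le\delta^{-d}$. There is a set of $|Q|+n'$ points in general position in $\mathbb R^d$, with spread $O(1/\delta)$ and integer coordinates bounded by $\delta^{-O(1)}$, that has at least $|\mathcal F|$ Delaunay faces.*

*Proof.* Let $\theta$ be tiny. Take the points $(x,\theta h(x))$ for $x\in Q$, and add $n'$ points forming a $\delta$-separated subset of $[0,1]^{d-1}\times[1,2]$.

Move the points one at a time, each by $O(\theta^3)$, to the grid $\theta^4\mathbb Z^d$. To obtain general position, each point must avoid the affine hulls of at most $d$ earlier points and the spheres through $d+1$ earlier points. These lie in the zero set of a nonzero polynomial of degree less than $1/\theta$. Such a polynomial cannot vanish on a grid with $1/\theta$ points per side, so a valid position exists.

For $\sigma\in\mathcal F$, take $\gamma$ and $\ell$ from $F_\sigma$, and put
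$$G(x,z)=z/\theta+\gamma(|x|^2+z^2)+\ell(x).$$
At the point obtained from $x\in Q$, its value is $F_\sigma(x)+O(\theta^2\Lambda^3)$. At the added points it is $\Omega(1/\theta)$. The moved copy of $\sigma$ still has volume $\Omega(1/\Lambda)$. After a repair, $G$ is therefore zero on this copy and positive at all other points. Since $\gamma>0$, the set $\{G\le0\}$ is a ball. Finally, scale all coordinates by $\theta^{-4}$. ∎

We now turn to upper bounds, starting with two color classes on the sphere. Let $\xi=1/16$ and $w\in\mathbb S^d$. Let $X\subset\mathbb S^d$ be $\delta$-separated, for any $\delta\in(0,1]$, and suppose it consists of *red* points within distance $\xi$ of $w$ and *blue* points within distance $\xi$ of $-w$. A red–blue pair $(a,b)$ is a *wall* if, for some unit vector $x$, the function $\langle x,\cdot\rangle$ is maximized over $X$ exactly at $a$ and $b$. Fix one such *witness* $x$ for each wall. Different walls have different witnesses.

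**Lemma 5.** *The number of walls is $O(\delta^{-(d-2)}\min\{|X|,\delta^{-(d-1)}\})$.*

*Proof.* For $p\in X$, let $K(p)$ be the convex cone of vectors $x$ for which $p$ maximizes $\langle x,\cdot\rangle$ over $X$. Note that $p\in K(p)$. This vector represents an empty ball shrunk all the way to $p$. We use two observations about a subset $Z\subseteq X$.

(A) If $K(p)$ contains a vector within distance $r$ of $v$ for every $p\in Z$, then $|\langle v,p-q\rangle|\le r|p-q|$ for all $p,q\in Z$. Indeed, the vector in $K(p)$ gives the lower bound on $\langle v,p-q\rangle$, and the vector in $K(q)$ gives the upper bound.

(B) Call $Z$ *flat* along a unit vector $v$ if $|\langle v,p-q\rangle|\le|p-q|/4$ for all $p,q\in Z$. Suppose $Z$ is flat along $m\le3$ unit vectors whose pairwise inner products lie in $[-1/4,1/4]$. Then $|Z|=O(\delta^{-(d+1-m)})$. Indeed, their Gram matrix has eigenvalues at least $1/2$, so the component of $p-q$ in their span has squared length at most $\frac38|p-q|^2$. Hence $Z$ projects injectively to a $(\delta/2)$-separated set in the unit ball of the orthogonal complement.

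Split the walls into $O(1)$ *bundles*, so that the witnesses in a bundle are within $\xi$ of each other. Fix a bundle and one of its witnesses $x_0$. The *border points* of the bundle are the endpoints of its walls. For every wall $(a,b)$, the vector $(a-b)/2$ is within $\xi$ of $w$. Therefore $|\langle x_0,w\rangle|\le\xi$. By (A), the border points of either color are flat along both $w$ and $x_0$. By (B), there are $O(\delta^{-(d-1)})$ border points.

For a border point $p$, let $T(p)\subset K(p)$ be the set of witnesses of its walls in the bundle. Charge each wall to the endpoint whose set $T$ has smaller diameter, breaking ties arbitrarily. It suffices to show that each point receives $O(\delta^{-(d-2)})$ charges. By symmetry, consider a red point $a$, and let $r=\operatorname{diam}T(a)$. If $r=0$, then $a$ has only one wall in the bundle, so assume $r>0$.

For each wall $(a,b)$ charged to $a$, let $x_b$ be its witness. Since $\operatorname{diam}T(b)\ge r$, there is $y_b\in T(b)$ with $|y_b-x_b|\ge r/2$. Put
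$$t_b=\frac{y_b-x_b}{|y_b-x_b|},\qquad z_b=x_b+\frac r2\,t_b\in K(b).$$
All the vectors $x_b,z_b$ lie in one ball of radius $3r/2$. Cut this ball into $O(1)$ pieces of diameter at most $\xi r$, and group the points $b$ by the pieces containing $x_b$ and $z_b$.

Fix a group $Z$ and a point $b\in Z$. Applying (A) to $x_b$ and to $z_b$, and subtracting, shows that $Z$ is flat along $t_b$. It remains to check that $t_b$ is nearly orthogonal to $x_0$ and $w$.

First, $t_b$ is orthogonal to $(x_b+y_b)/2$, so $|\langle t_b,x_0\rangle|\le\xi$. Next, let $(a',b)$ be the wall with witness $y_b$. Then
$$\langle y_b,a-b\rangle\le0=\langle x_b,a-b\rangle,\qquad \langle x_b,a'-b\rangle\le0=\langle y_b,a'-b\rangle.$$
Thus $\langle t_b,a-b\rangle\le0\le\langle t_b,a'-b\rangle$, which gives $|\langle t_b,w\rangle|\le\xi$. Now (B), with $m=3$, yields $|Z|=O(\delta^{-(d-2)})$. ∎

**Lemma 6.** *If $P$ has spread at most $\Delta$, then $f_2=O(\min\{n\Delta^{d-2},\Delta^{2d-3}\})$.*

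*Proof.* Scale $P$ so that its smallest distance is $1$. For each power of two $r\in[1,\Delta]$, we count the edges with length in $[r,2r)$. Take a grid of cubes of diameter $r/64$. There are $O((\Delta/r)^d)$ occupied cubes, and these edges join each cube to $O(1)$ others.

Fix two cubes joined by such an edge $ab$. Color their points red and blue, respectively, and delete all other points. Apply a similarity that sends $a$ and $b$ to opposite unit vectors. Its scale factor lies in $(1/r,2/r]$. Then invert. By (1), we obtain the setting of Lemma 5 with $\delta=1/(2r)$. By Lemma 1, every Delaunay edge between the two cubes becomes a wall.

Summing over the pairs of cubes gives $O(\min\{nr^{d-2},\Delta^dr^{d-3}\})$ edges. Since $d\ge4$, both bounds form increasing geometric series in $r$, and the lemma follows. ∎

For larger faces, we delete points and rescale many times. The following definition makes the rescaling automatic.

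A *system* of dimension $D$ and rank $k$ consists of a finite set $V$, a family $H$ of $k$-subsets of $V$, and a vector space $\mathcal L$ of real functions on $V$. The space contains the constants and has dimension at most $D+1$. Write $\|g\|=\max_V|g|$ and
$$\operatorname{dist}(p,q)=\max\{g(p)-g(q):g\in\mathcal L,\ \|g\|\le1\}.$$
The system has *separation* $\delta$ if $\operatorname{dist}(p,q)\ge\delta$ whenever $p\ne q$. It has *margin* $\mu$ if every $\sigma\in H$ has a *certificate* in $\mathcal L$, that is, a function that is zero on $\sigma$ and takes values in $[\mu,1]$ elsewhere.

Passing to a subfamily of $H$ and deleting unused points preserves both parameters. Let $\partial H$ be the family of $(k-1)$-subsets of members of $H$.

**Lemma 7.** *In a system with separation $\delta$, let $u_1,\dots,u_m\in\mathcal L$ have norm at most $D+1$, where $m\le3$. Let $\lambda_1,\dots,\lambda_m$ be linear functionals on $\mathcal L$ of norm at most $A\ge1$, with $\lambda_i(u_i)=1$ and $\lambda_i(u_j)=0$ for $i\neq j$. Let $Z\subseteq V$. Suppose that for each $p\in Z$ and each $i$, some nonnegative function in $\mathcal L$ vanishes at $p$ and is within $1/(10A)$ of $u_i$. Then $Z$ has separation $\Omega(\delta/A)$ with respect to the subspace $\bigcap_i\ker\lambda_i$.*

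*Proof.* Let $p,q\in Z$ be distinct, and let $g_i$ be the function given for $p$ and $i$. Since $g_i(p)\le g_i(q)$,
$$u_i(p)-u_i(q)\le(u_i-g_i)(p)-(u_i-g_i)(q)\le\frac{\operatorname{dist}(p,q)}{10A}.$$
The same bound holds with $p$ and $q$ exchanged. Let $g$ attain $\operatorname{dist}(p,q)$, and put $g'=g-\sum_i\lambda_i(g)u_i$. Then $g'$ lies in the subspace, $\|g'\|=O(A)$, and $g'(p)-g'(q)\ge\frac7{10}\delta$. ∎

**Lemma 8.** *Fix $k\ge1$, $D\ge2k-1$ and $\varepsilon>0$. Every system of dimension $D$ and rank $k$, with separation $\delta\le1$ and margin $\mu\le1$, satisfies*
$$|H|\le C\,\delta^{-(D-2k+1)}\mu^{-\varepsilon}\,|\partial H|,$$
*where $C$ depends only on $k,D,\varepsilon$.*

*Proof.* We use induction on $k$, and for fixed $k$ on $|V|$. We may assume $|H|\ge2$, so that no certificate is identically zero.

The evaluations at the points of $V$ span a convex body of dimension at most $D$ in the dual of $\mathcal L$. Let $\psi$ be its centroid. Recall that an $m$-dimensional convex body $K$ with centroid $0$ satisfies $-K\subseteq mK$. It follows that $\psi(g)\le\|g\|\le(D+1)\psi(g)$ for every nonnegative $g\in\mathcal L$.

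Scale the certificate of each $\sigma$ to a function $g_\sigma$ with $\psi(g_\sigma)=1$. Then $1\le\|g_\sigma\|\le D+1$, and $g_\sigma\ge\mu$ outside $\sigma$.

*Rank one.* Split the functions $g_\sigma$ into $O(1)$ groups of diameter at most $1/20$. Fix a group and a member $u$. Choose $p,q$ with $u(p)=\|u\|$ and $u(q)=0$, and let $\lambda(g)=(g(p)-g(q))/\|u\|$. Apply Lemma 7 with $A=2$. The points of the group give $\Omega(\delta)$-separated evaluations in the dual unit ball of $\ker\lambda$. These all take the value $1$ on the constant function $1$, so they lie in an affine space of dimension at most $D-1$. Hence there are $O(\delta^{-(D-1)})$ of them.

Now let $k\ge2$, and write $\Gamma=\delta^{-(D-2k+1)}\mu^{-\varepsilon}$. Let $\eta<1/7$ be a positive constant, to be chosen below. For $\tau\in\partial H$, put
$$T(\tau)=\{g_\sigma:\tau\subset\sigma\in H\}.$$
Call $\tau$ *thin* if $T(\tau)$ lies within distance $\eta$ of a segment joining two of its members, possibly equal. Otherwise call $\tau$ *thick*.

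*Members of $H$ with a thick subset.* In this case we remove one vertex and two dimensions. Constants here may depend on $\eta$.

For thick $\tau$, let $g_1,g_2$ be a farthest pair in $T(\tau)$, and let $g_3\in T(\tau)$ be at distance more than $\eta$ from their segment. Then $\|g_2-g_1\|>\eta$. Moreover, $g_3$ is at distance at least $\eta/2$ from their whole line. Indeed, if $z$ lies on the line beyond $g_2$, the choice of a farthest pair gives $\|z-g_2\|\le\|z-g_3\|$, and so $\eta<2\|z-g_3\|$. The other end is symmetric.

Suppose that $\|c+\sum_i\alpha_ig_i\|\le1$ for scalars $c,\alpha_i$. Evaluating at a point of $\tau$ gives $|c|\le1$. Applying $\psi$ then gives $|\sum_i\alpha_i|\le2$. Hence
$$\|\alpha_2(g_2-g_1)+\alpha_3(g_3-g_1)\|=O(1).$$
The two distance bounds now give $\alpha_3=O(1)$, then $\alpha_2=O(1)$, and finally $\alpha_1=O(1)$. So $1,g_1,g_2,g_3$ are independent. By the Hahn–Banach theorem, the coefficients $\alpha_i$ extend to functionals on $\mathcal L$ that vanish on the constants and have norm at most some $A=A(D,\eta)\ge1$.

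Split the thick sets into $O(1)$ *types*, so that corresponding functions of two triples of the same type are within $1/(10A)$. Fix a type, one of its triples $(u_1,u_2,u_3)$, and the functionals $\lambda_i$ of that triple. Let $Z$ be the union of the sets of this type, and put
$$\mathcal L'=\{g\in\mathcal L:\lambda_1(g)=\lambda_2(g)=\lambda_3(g)\}.$$
This subspace has codimension two and contains the constants. By Lemma 7, it gives $Z$ separation $\Omega(\delta)$.

Let $\tau$ have this type, with triple $(g_1,g_2,g_3)$. The matrix $(\lambda_i(g_j))$ differs from the identity by at most $1/10$ in each entry. So there are $\alpha_j\in[1/2,3/2]$ with $\sum_j\alpha_j\lambda_i(g_j)=1$ for all $i$. The function $\sum_j\alpha_jg_j$ lies in $\mathcal L'$ and vanishes on $\tau$. At any other point at most one $g_j$ vanishes, so the value there lies between $\mu$ and $5(D+1)$. Thus the sets of this type form a system on $Z$ of dimension $D-2$ and rank $k-1$, with separation $\Omega(\delta)$ and margin $\Omega(\mu)$.

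For $a\in V$, let $G_a$ consist of the sets $\tau$ of this type with $\tau\cup\{a\}\in H$. The exponent $D-2k+1$ has not changed, so induction gives $|G_a|=O(\Gamma\,|\partial G_a|)$. Adding $a$ to a member of $\partial G_a$ gives a member of $\partial H$, and hence $\sum_a|\partial G_a|\le k|\partial H|$. Summing over $a$ and over the types, at most $C'\Gamma|\partial H|$ members of $H$ have a thick subset, where $C'=C'(k,D,\varepsilon,\eta)$.

*The remaining members of $H$.* In this case we split the system into parts with a larger margin. Hidden constants here do not depend on $\eta$.

On the nonnegative functions in $\mathcal L$, use the metric
$$\rho(g,g')=\max_{p\in V}\left|\ln\frac{g(p)+\eta}{g'(p)+\eta}\right|.$$
Among the functions $g_\sigma$, choose a maximal set of *centers* with pairwise $\rho$-distance at least $1$. Assign each remaining $\sigma$ to a center within $\rho$-distance $1$ of $g_\sigma$. This partitions the remaining members into families $H_1,H_2,\dots$

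A $\rho$-ball of constant radius $r$ around $g$ contains $O(1)$ centers. To see this, map each center $g'$ in the ball to $(g'+\eta)/(g+\eta)$. The images lie in a space of dimension at most $D+1$. They have norm at most $e^r$ and are $e^{-r}$-separated.

Let $\tau$ be thin, with segment $g_1g_2$. Each $g\in T(\tau)$ is within $\eta$ of $(1-t)g_1+tg_2$ for some $t\in[0,1]$. Since $0\le g_1,g_2\le D+1$, the function $g+\eta$ is pointwise within a constant factor of
$$(1-t+\eta)g_1+(t+\eta)g_2+\eta.$$
Rounding the two coefficients to powers of two leaves $O(\log(1/\eta))$ possibilities. So $T(\tau)$ is covered by that many $\rho$-balls of constant radius. Consequently $\tau$ belongs to at most $M=O(\log(1/\eta))$ of the families $\partial H_i$. All members of these families are thin, so $\sum_i|\partial H_i|\le M|\partial H|$.

Let $V_i$ be the union of the members of $H_i$. If $\sigma,\sigma'\in H_i$ and $p\in\sigma'$, then $g_\sigma(p)+\eta\le e^2\eta$. Thus $g_\sigma\le7\eta<1$ on $V_i$. In particular $V_i\ne V$, and the functions $g_\sigma/(7\eta)$ give $H_i$ margin $\mu/(7\eta)$ on $V_i$. If this margin exceeds $1$, then $|H_i|\le1$. Otherwise we apply induction on $|V|$. In both cases,
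$$|H_i|\le\bigl(1+C(7\eta)^\varepsilon\,\Gamma\bigr)|\partial H_i|.$$

Choose $\eta$ so small that $M(7\eta)^\varepsilon\le1/2$. Adding the two cases gives $|H|\le(C'+M+C/2)\,\Gamma\,|\partial H|$. Taking $C=2(C'+M)$ completes the induction. ∎

**Theorem 9.** *For every $d\ge4$ and all sufficiently large $\Delta$, there is a set of $\Theta(\Delta^d)$ points in $\mathbb R^d$ with spread at most $\Delta$ whose Delaunay triangulation has complexity $\Omega(\Delta^{\lfloor d^2/4\rfloor+1})$. The points are in general position and have integer coordinates bounded by $\Delta^{O(1)}$.*

*Proof.* Use the largest allowed values of $m$ and $N$ throughout. Lemma 2 gives a design of dimension $2$ with $\Omega(\delta^{-3})$ faces, and one of dimension $3$ with $\Omega(\delta^{-5})$ faces. Passing from dimension $i-1$ to $i+1$ by Lemma 3 multiplies the number of faces by $\delta^{-(i+1)}$. Since
$$\lfloor(i+2)^2/4\rfloor=\lfloor i^2/4\rfloor+i+1,$$
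we obtain a design of dimension $d-1$ with $\Omega(\delta^{-\lfloor d^2/4\rfloor-1})$ faces. It has $O(\delta^{-(d-1)})$ points, by packing. Apply Lemma 4 with $n'=\delta^{-d}$ and a suitable $\delta=\Theta(1/\Delta)$. ∎

As $\lfloor d^2/4\rfloor+1>d$ for all $d\ge4$, this disproves the conjecture.

**Theorem 10.** *The Delaunay triangulation of $n$ points in $\mathbb R^4$ with spread at most $\Delta$ has complexity $O(\min\{n^2,n\Delta^2,\Delta^5\})$. For some constant $c>0$, this is tight whenever $5\le n\le c\Delta^4$.*

*Proof.* By Lemma 1 the complexity is $O(n+f_2)$. The upper bound follows from Lemma 6, together with $f_2\le n^2$ and the packing bound $n=O(\Delta^4)$.

For the lower bound, take a suitable $\delta=\Theta(1/\Delta)$ and apply Lemma 2 with
$$j=2,\qquad N=\min\{\lfloor n/2\rfloor,(2\delta)^{-2}\},\qquad m=\min\{\lfloor n/(2N)\rfloor,1/\delta\}.$$
The design has $mN^2=\Omega(\min\{n^2,n\Delta^2,\Delta^5\})$ faces. Apply Lemma 4 with $n'=n-2mN$. ∎

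**Theorem 11.** *Let $P\subset\mathbb R^d$, $d\ge4$, have spread at most $\Delta$ and integer coordinates of absolute value at most $U\ge2$. For every fixed $\varepsilon>0$, its Delaunay triangulation has complexity*
$$O\bigl(\Delta^{\lfloor(d+1)^2/4\rfloor-1}\,U^{\varepsilon}\bigr).$$

*Proof.* Let $\sigma$ be a Delaunay face. Some function $\gamma|p|^2+\ell(p)$ is zero on $\sigma$ and at least $1$ on $P\setminus\sigma$. These conditions form a feasible linear system in $d+2$ unknowns, with integer coefficients of size $O(U^2)$. By Cramer's rule, it has a solution whose values on $P$ are at most $U^{O(1)}$.

Scale $P$ to diameter $1$, translate it into the unit ball, and invert. Let $V=\varphi(P)$, and let $\mathcal L$ consist of the affine functions restricted to $V$. By (1), the separation is at least $1/\Delta$. The correspondence in the proof of Lemma 1 changes function values by a factor of at most $2$, so each Delaunay face has a certificate with margin $U^{-O(1)}$. Lemma 8, with $D=d+1$, now gives
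$$f_k=O\bigl(\Delta^{d-2k+2}\,U^{\varepsilon/d}\,f_{k-1}\bigr)\qquad\text{for }3\le k\le\lceil d/2\rceil.$$

Starting from $f_2=O(\Delta^{2d-3})$, given by Lemma 6, we obtain $f_k=O(\Delta^{k(d+1-k)-1}U^\varepsilon)$ for $2\le k\le\lceil d/2\rceil$. Also $f_1=O(\Delta^d)$. Since $k(d+1-k)\le\lfloor(d+1)^2/4\rfloor$, Lemma 1 completes the proof. ∎

Two questions remain for $d\ge5$. The exponents in Theorems 9 and 11 differ by $\lceil d/2\rceil-2$, and we do not know the exact value. We also do not know whether the factor $U^\varepsilon$ can be removed. For arbitrary real coordinates, Theorem 9 and the general bound $O(n^{\lceil d/2\rceil})$ show only that the exponent is $\Theta(d^2)$.

## References

[1] I. Bárány and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35, 1988.

[2] K. Q. Brown. Voronoi diagrams from convex hulls. *Information Processing Letters* 9, 1979.

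[3] R. A. Dwyer. Higher-dimensional Voronoi diagrams in linear expected time. *Discrete & Computational Geometry* 6, 1991.

[4] D. Eppstein. Finding relevant points for nearest-neighbor classification. *Symposium on Simplicity in Algorithms*, 2022. arXiv:2110.06163.

[5] J. Erickson. Nice point sets can have nasty Delaunay triangulations. *Discrete & Computational Geometry* 30, 2003. arXiv:cs/0103017.

[6] J. Erickson. Dense point sets have sparse Delaunay triangulations or "…but not too nasty". *Discrete & Computational Geometry* 33, 2005. arXiv:cs/0110030.

[7] A. Flores-Velazco. Improved search of relevant points for nearest-neighbor classification. arXiv:2203.03567, 2022.

[8] G. Kalai. The diameter of graphs of convex polytopes and $f$-vector theory. In *Applied Geometry and Discrete Mathematics*, DIMACS Series 4, 1991.

[9] B. Leroux and L. Rademacher. Algebraic $k$-sets and generally neighborly embeddings. *Discrete & Computational Geometry* 67, 2022.

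[10] G. L. Miller and D. R. Sheehy. A new approach to output-sensitive Voronoi diagrams and Delaunay triangulations. arXiv:1212.5098, 2012.

[11] D. Talmor. *Well-Spaced Points for Numerical Methods*. PhD thesis, Carnegie Mellon University, 1997.

[12] C. Vernicos and C. Walsh. Flag-approximability of convex bodies and volume growth of Hilbert geometries. arXiv:1809.09471, 2018.

[13] G. M. Ziegler. *Lectures on Polytopes*, Chapter 8. Springer, 1995.
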